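\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{remark}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\LL}{\mathcal L}
\newcommand{\ul}{\underline}

\begin{document}

\title[The Dirichlet problem for augmented Hessian equations]{A short proof of the second derivative estimate in the Dirichlet problem for augmented Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the second derivative estimate of Jiang and Trudinger for general augmented Hessian equations with Dirichlet data, under their hypotheses. It uses only calculus and the maximum principle. We also prove the gradient bounds needed to deduce their existence theorem.
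\end{abstract}

\maketitle

\section{Introduction}\label{S1}

In this paper we give simpler proofs of the two main theorems of Jiang and Trudinger \cite{JT}. Their proofs draw on a barrier, a global second derivative bound and gradient bounds from \cite{JT1,JT2}. None of these results is assumed here.

The problem is
\begin{gather}
\mathcal F[u]:=F\big(D^2u-A(\cdot,u,Du)\big)=B(\cdot,u,Du)\quad\text{in }\Omega,\label{eq}\\
u=\varphi\quad\text{on }\partial\Omega,\label{bc}
\end{gather}
where $\Omega\subset\mathbb R^n$ is a bounded domain. The functions $A(x,z,p)$ and $B(x,z,p)$ take values in the space $\mathbb S^n$ of symmetric matrices and in $\mathbb R$, respectively. The function $F$ is of class $C^2$ on an open convex cone $\Gamma\subset\mathbb S^n$ which has vertex $0$ and contains the cone $K^+$ of positive matrices. We keep the labels of \cite{JT} for the conditions on $F$.
\begin{itemize}
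\item[{\bf F1}:] The matrix $F_r=\{\partial F/\partial r_{ij}\}$ is positive in $\Gamma$.
\item[{\bf F2}:] $F$ is concave.
\item[{\bf F3}:] $F(\Gamma)=(a_0,\infty)$ with $a_0\ge-\infty$, and $\limsup_{r\to r_0}F(r)\le a_0$ for each $r_0\in\partial\Gamma$.
\end{itemize}
The operator is \emph{orthogonally invariant} if $\Gamma$ and $F$ are unchanged under conjugation by orthogonal matrices. We write $S_k(r)$ for the $k$-th elementary symmetric function of the eigenvalues of $r$, and $\Gamma_k=\{S_1,\dots,S_k>0\}$.

Put $M_u[v]=D^2v-A(\cdot,u,Dv)$. A function $u$ is \emph{admissible} if $M_u[u]\in\Gamma$. Given a solution $u$, we call $\ul u$ an \emph{admissible subsolution} if
\begin{equation}\label{sub}
M_u[\ul u]\in\Gamma,\qquad F(M_u[\ul u])\ge B(\cdot,u,D\ul u)\quad\text{in }\Omega.
\end{equation}
Repeated indices are summed, and $A^k_{ij}=D_{p_k}A_{ij}$, $A_{ij}^{kl}=D_{p_kp_l}A_{ij}$. The matrix $A$ is \emph{regular} if it satisfies the weak form of the condition of Ma, Trudinger and Wang \cite{MTW},
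\begin{equation}\label{reg}
A^{kl}_{ij}\xi_i\xi_j\zeta_k\zeta_l\ge0\quad\text{whenever }\xi\cdot\zeta=0 .
\end{equation}

The principal result is Theorem 1.1 of \cite{JT}.

\begin{Theorem}\label{T1}
Suppose that $\mathcal F$ is orthogonally invariant and satisfies F1--F3, with $\Gamma\subset\Gamma_1$. Let $A,B\in C^2(\bar\Omega\times\mathbb R\times\mathbb R^n)$, where $A$ is regular, $B>a_0$ and $B$ is convex in $p$. Let $\partial\Omega\in C^4$ and $\varphi\in C^4(\partial\Omega)$. If $u\in C^4(\Omega)\cap C^2(\bar\Omega)$ is an admissible solution of \eqref{eq}--\eqref{bc}, and there is an admissible subsolution $\ul u\in C^2(\bar\Omega)$ equal to $\varphi$ on $\partial\Omega$, then
\[
\sup_\Omega|D^2u|\le C,
\]
with $C$ depending only on $n,F,A,B,\Omega,\varphi$, $|\ul u|_{2;\Omega}$ and $|u|_{1;\Omega}$.
\end{Theorem}

For existence, $A$ and $B$ are taken independent of $z$, and one more condition is placed on $F$.
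\begin{itemize}
\item[{\bf F7}:] For each $a>a_0$ there are $\delta_0,\delta_1>0$ such that $\xi\cdot F_r\xi\ge\delta_0+\delta_1\tr F_r$ whenever $F(r)\ge a$ and $\xi$ is a unit eigenvector of $r$ with negative eigenvalue.
\end{itemize}
A \emph{viscosity supersolution} is a lower semicontinuous function $\bar u$ such that, for every admissible $v\in C^2(\Omega)$, we have $\mathcal F[v]\le B(\cdot,Dv)$ at the local maxima of $v-\bar u$. The second result is Theorem 1.2 of \cite{JT}.

\begin{Theorem}\label{T2}
Let $\mathcal F,A,B,\Omega,\varphi$ be as in Theorem \ref{T1}, with F7 satisfied and $A,B$ independent of $z$. Suppose that there are a bounded viscosity supersolution $\bar u$ and an admissible subsolution $\ul u\in C^2(\bar\Omega)$ equal to $\varphi$ on $\partial\Omega$. Suppose also that one of the following holds as $|p|\to\infty$, uniformly in $x$:
\begin{itemize}
\item[(i)] $A=o(|p|^2)$, \ $p\cdot D_pA\le O(|p|^2)I$, \ $p\cdot D_pB\le O(|p|^2)$,\\ $p\cdot D_xA\ge o(|p|^4)I$ and $p\cdot D_xB\ge o(|p|^4)$;
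\item[(ii)] $\Gamma=K^+$ and $A\ge O(|p|^2)I$;
\item[(iii)] $\Gamma=\Gamma_k$ with $n/2<k<n$, \ $D_pA,D_pB=O(|p|)$,\\ $p\cdot D_xA\ge O(|p|^4)I$ and $p\cdot D_xB\ge O(|p|^4)$.
\end{itemize}
Then \eqref{eq}--\eqref{bc} has exactly one admissible solution $u\in C^3(\bar\Omega)$.
\end{Theorem}

The theory for $A=0$ goes back to Caffarelli, Nirenberg and Spruck \cite{CNS}, Guan \cite{G94} and Trudinger \cite{Tr}. Jiang, Trudinger and Yang treated regular $A$ for the Monge--Amp\`ere and $k$-Hessian operators \cite{JTY1,JTY2}. Results on manifolds, for more restricted $A$, are in \cite{G14,GJ} and the recent paper \cite{Y}. From this literature we take the barrier $e^{K(\ul u-u)}$ of \cite{JTY1,JT2} and the infinitesimal rotations of \cite{CNS}. We also take from \cite{CNS,Tr} the idea of bounding the double normal derivative first at an extremal boundary point.

There are two main simplifications. The first concerns the double normal derivative. In \cite{JT} one fixes a large number $R$, minimizes a function built from $R$ and the tangential block of $M_u[u]$, distinguishes two cases, and finishes with an asymptotic lemma for eigenvalues. The variants in \cite{Tr} and in the recent work \cite{PR} also split into cases. We instead choose the \emph{least} $R$ for which the tangential block, completed by the normal entry $R$, satisfies the subsolution inequality on all of $\partial\Omega$. At a point of equality, $R$ is at most the true normal entry. The estimate at that point therefore bounds $R$ itself, and the estimate elsewhere follows at once.

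The second concerns the interior. The argument of \cite{JT2}, like those of \cite{U,G14}, uses the Andrews--Gerhardt formula \cite{An,Ge} for $F_{rr}$ and sorts the eigenvalues into classes. We add a multiple of $|Du|^2$ to the largest eigenvalue \emph{before} taking the logarithm, and we use one inequality obtained by conjugating with a rotation. All eigenvalues are then treated alike.

In Section \ref{S2} we construct one global barrier and derive the boundary estimate from it. In Section \ref{S3} the same barrier completes the proof of Theorem \ref{T1}. Section \ref{S4} contains the gradient estimates and the proof of Theorem \ref{T2}.

\section{Boundary estimates for second derivatives}\label{S2}

In this section and the next, the hypotheses of Theorem \ref{T1} are in force. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on the quantities listed there. We abbreviate $g[u]=g(\cdot,u,Du)$ and set
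\begin{gather*}
w=M_u[u],\qquad \ul w=M_u[\ul u],\qquad \ul B=B(\cdot,u,D\ul u),\qquad \{F^{ij}\}=F_r(w),\\
T=1+\tr F_r(w),\qquad \LL=F^{ij}D_{ij}-(F^{ij}A^k_{ij}+B_{p_k})D_k .
\end{gather*}
Differentiation of \eqref{eq} gives
\begin{equation}\label{once}
\LL u_k=F^{ij}(D_{x_k}+u_kD_z)A_{ij}+(D_{x_k}+u_kD_z)B=O(T).
\end{equation}

Put $F=-\infty$ outside $\Gamma$. Then $F$ is concave and nondecreasing on $\mathbb S^n$, and by F3 the set $\{F\ge a\}$ is closed for every $a>a_0$. In particular \eqref{eq} and \eqref{sub} hold on $\bar\Omega$. Let $b_0>a_0$ be the minimum of $B$ over $x\in\bar\Omega$ and $|z|,|p|\le|u|_{1;\Omega}+|\ul u|_{1;\Omega}$.

We need three facts about $F$. First, by concavity,
\begin{equation}\label{tan}
F(\tilde r)\le F(r)+F_r(r)\cdot(\tilde r-r),\qquad r\in\Gamma,\ \tilde r\in\mathbb S^n .
\end{equation}
Second, for each $\Lambda$ there is $\delta>0$ such that
\begin{equation}\label{gain}
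F\big(r+t(e\otimes e-\delta I)\big)\ge F(r)+t\delta
\end{equation}
whenever $F(r)\ge b_0$, $|r|\le\Lambda$, $|e|=1$ and $0\le t\le1$. For $t=1$ this follows from F1, because $r$ ranges over a compact subset of $\Gamma$. Concavity then gives it for $t<1$. Third, $F_r(r)$ commutes with $r$. To see this, differentiate $F(e^{tS}re^{-tS})=F(r)$ at $t=0$ for all skew-symmetric $S$.

Let $\nu$ denote the inner unit normal of $\partial\Omega$.

\begin{Lemma}\label{barrier}
We have $u\ge\ul u$. Moreover, for each $x_0\in\partial\Omega$ there is $\eta\in C^2(\bar\Omega)$ with $|\eta|_{1;\Omega}\le C$ and
\[
\LL\eta\le-T\ \text{ in }\Omega,\qquad \eta\ge|x-x_0|^2\ \text{ on }\partial\Omega,\qquad\eta(x_0)=0 .
\]
\end{Lemma}

\begin{proof}
Let $\Omega$ have exterior tangent balls of radius $2\rho$, and put $h=\rho-|x-x_0+\rho\nu(x_0)|$. Then $h(x_0)=0$, and $|Dh|=1$, $|D^2h|\le C$, $h\le-c|x-x_0|^2$ in $\bar\Omega$. For $N\ge1$ let
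\[
\hat u=\ul u+N^{-2}(e^{Nh}-1),\qquad t=e^{Nh}\in(0,1].
\]
We have
\[
\hat w:=M_u[\hat u]=\ul w+t\,Dh\otimes Dh+O(t/N),\qquad \hat B:=B(\cdot,u,D\hat u)=\ul B+O(t/N).
\]
By \eqref{gain} there is therefore $N_0\le C$ such that, for $N\ge N_0$ and $\epsilon=\frac\delta4\min t$,
\begin{equation}\label{strict}
F(\hat w-2\epsilon I)\ge\hat B+\epsilon .
\end{equation}

Let $\psi=\hat u-u$ and $q=D\psi$. For a unit vector $\xi$, split $q$ into its parts parallel and orthogonal to $\xi$. Taylor's formula and \eqref{reg} give
\[
\big(A_{ij}(\cdot,u,D\hat u)-A_{ij}[u]-A_{ij}^k[u]q_k\big)\xi_i\xi_j\ge-C|q\cdot\xi|\ge-\epsilon-K(q\cdot\xi)^2,
\]
where $K=C^2/\epsilon$. Using this and the convexity of $B$, and then \eqref{tan} and \eqref{strict}, we obtain
\[
\LL\psi+KF^{ij}\psi_i\psi_j\ge F_r(w)\cdot(\hat w-\epsilon I-w)-(\hat B-B[u])\ge\epsilon T .
\]
Thus $\LL e^{K\psi}\ge\epsilon Ke^{K\psi}T$, and $\psi$ has no interior maximum. Since $\psi=N^{-2}(e^{Nh}-1)\le0$ on $\partial\Omega$, we get $\hat u\le u$. Letting $N\to\infty$ gives $\ul u\le u$. Finally take $N=N_0$, and let $\eta$ be a large multiple of $1-e^{K\psi}$.
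\end{proof}

Both boundary estimates use the following consequence. Let $v\in C^2(\Omega)\cap C^1(\bar\Omega)$ satisfy
\begin{equation}\label{test}
\LL v\ge-CT\ \text{ in }\Omega,\qquad v\le C|x-x_0|^2\ \text{ on }\partial\Omega,\qquad v(x_0)=0 .
\end{equation}
Then $v\le2C\eta$ by the maximum principle, so $D_\nu v(x_0)$ is bounded above.

Extend $\varphi$ to $C^4(\bar\Omega)$, and let $d\in C^4(\bar\Omega)$ be equal to the distance from $\partial\Omega$ near $\partial\Omega$. At a boundary point, $r'$ denotes the tangential block of a matrix $r$, and $r'\oplus R$ the block diagonal matrix with normal entry $R$. With $s=D_\nu(u-\varphi)$, the boundary condition yields
\begin{equation}\label{tang}
Du=D\varphi+s\nu,\qquad (D^2u)'=(D^2\varphi+sD^2d)'\quad\text{on }\partial\Omega .
\end{equation}
Hence $|w'|\le C$. The same formulas hold for $\ul u$ with $\ul s=D_\nu(\ul u-\varphi)$, and $\ul s\le s$ by Lemma \ref{barrier}.

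We next bound the mixed derivatives. Take any boundary point as origin, with $\nu(0)=e_n$. Let $\tau$ be a unit tangent vector there, put $\kappa=D^2d(0)\tau$, and define
\[
X=\tau+x_n\kappa-(\kappa\cdot x)e_n,\qquad v=X\cdot D(u-\varphi).
\]
Since $\kappa\cdot e_n=0$ and $\nu=e_n+D^2d(0)x+O(|x|^2)$, we have $v=sX\cdot\nu=O(|x|^2)$ on $\partial\Omega$. The matrix $S=\{D_jX_i\}$ is skew-symmetric and $F_rw$ is symmetric, so by \eqref{once}
\[
\LL v=2\tr(F_rwS)+O(T)=O(T).
\]
Thus $\pm v$ satisfy \eqref{test}, and
\begin{equation}\label{mixed}
|u_{\tau\nu}|\le C\quad\text{on }\partial\Omega .
\end{equation}
In particular $s$ is Lipschitz on $\partial\Omega$, with constant $C$.

\begin{Lemma}\label{normal}
We have $w_{\nu\nu}\le C$, and hence $|D^2u|\le C$, on $\partial\Omega$.
\end{Lemma}

\begin{proof}
Averaging a matrix $r$ with its reflection in the tangent plane shows that
\begin{equation}\label{pinch}
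F(r'\oplus r_{\nu\nu})\ge F(r).
\end{equation}
So every large number $R$ satisfies
\begin{equation}\label{R}
F(w'\oplus R)\ge B[u]\quad\text{on }\partial\Omega,
\end{equation}
and this condition is closed in $R$. Let $R$ be the least number which satisfies \eqref{R} and is at least $R_0:=1+\max_{\partial\Omega}\ul w_{\nu\nu}$.

\emph{It suffices to show that $R\le C$.} Indeed, \eqref{gain} then applies to $w'\oplus R$, with $\delta\ge c$, and gives
\[
F\big(w'\oplus(R+1)-\delta I\big)>B[u]=F(w).
\]
On the other hand, $w\ge w'\oplus(w_{\nu\nu}-C/\delta)-\delta I$ by \eqref{mixed} and Cauchy's inequality. As $F$ is nondecreasing, $w_{\nu\nu}\le R+1+C/\delta$. The lower bound for $w_{\nu\nu}$ comes from $\tr w>0$.

\emph{Proof that $R\le C$.} We may assume $R>R_0$. By minimality, equality holds in \eqref{R} at some point, which we take as origin with $\nu(0)=e_n$. By \eqref{pinch} and F1,
\begin{equation}\label{key}
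R\le w_{nn}(0).
\end{equation}
On $\partial\Omega$ near $0$, write matrices in a $C^3$ orthonormal frame whose last vector is $\nu$. Let $G$ be the constant matrix $F_r(w'(0)\oplus R)$, and define
\[
\Phi(x,\sigma)=\frac{G'\cdot(D^2\varphi+\sigma D^2d-A)'-B}{1+\tr G},
\]
with $A$ and $B$ evaluated at $(x,\varphi,D\varphi+\sigma\nu)$. For bounded $\sigma$, the $C^2$ norm of $\Phi$ is bounded independently of $G$. Also $\Phi$ is concave in $\sigma$, by \eqref{reg} and the convexity of $B$. By \eqref{tang}, the numerator equals $G'\cdot w'-B[u]$ when $\sigma=s(x)$, and $G'\cdot\ul w'-\ul B$ when $\sigma=\ul s(x)$.

We apply \eqref{tan} twice with $r=w'(0)\oplus R$, where $F(r)=B[u](0)$. First take $\tilde r=w'(x)\oplus R$. By \eqref{R},
\begin{equation}\label{min}
\Phi(x,s(x))\ge\Phi(0,s(0)).
\end{equation}
Next take $\tilde r=\ul w'(0)\oplus R-\delta I$, with $\delta$ given by \eqref{gain} for the matrix $\ul w'\oplus\ul w_{\nu\nu}$. Since $R\ge\ul w_{\nu\nu}+1$, it follows from \eqref{gain} and \eqref{pinch} that $F(\tilde r)\ge\ul B(0)+\delta$. Hence
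\[
\delta\le\Phi(0,\ul s(0))-\Phi(0,s(0))\le\Phi_\sigma(0,s(0))\,\big(\ul s(0)-s(0)\big).
\]
As $-C\le\ul s-s\le0$, we conclude that $\Phi_\sigma(0,s(0))\le-c$.

Now expand \eqref{min} by Taylor's formula, recalling that $s$ is Lipschitz, and divide by $|\Phi_\sigma(0,s(0))|$. We find a vector $\ell$ with $|\ell|\le C$ such that
\[
s(x)\le s(0)+\ell\cdot x+C|x|^2 .
\]
This holds near $0$, and so on all of $\partial\Omega$ after increasing $C$. On $\partial\Omega$ we have $D_n(u-\varphi)=s\nu_n=s+O(|x|^2)$. Together with \eqref{once}, this shows that
\[
v=D_n(u-\varphi)-s(0)-\ell\cdot x
\]
satisfies \eqref{test}. Therefore $u_{nn}(0)\le C$, and \eqref{key} gives $R\le C$.
\end{proof}

\section{Global estimates for second derivatives}\label{S3}

The third derivatives will be controlled by the next lemma, in which $F_{rr}(Y,Y)$ is the second derivative of $F$ at $r$ in the direction $Y$.

\begin{Lemma}\label{rot}
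Let $r\in\Gamma$ and $F_r(r)$ be diagonal, with entries $\lambda_k$ and $f_k$. For all $Y\in\mathbb S^n$ and $q\in\mathbb R^n$,
\[
-F_{rr}(Y,Y)\ge\sum_k(f_k-f_1)\theta_k,\qquad\text{where }\ \theta_k=4q_kY_{1k}-2q_k^2(\lambda_1-\lambda_k).
\]
\end{Lemma}

\begin{proof}
Let $S=e_1\otimes q-q\otimes e_1$ and $r(t)=e^{tS}(r+tY)e^{-tS}$. Differentiate the identity $F(r+tY)=F(r(t))$ twice at $t=0$. By concavity,
\[
F_{rr}(Y,Y)\le F_r\cdot\ddot r(0)=F_r\cdot\big[S,\,2Y+[S,r]\big].
\]
Now $F_r\cdot[S,Z]=-2\sum_k(f_k-f_1)q_kZ_{1k}$ for symmetric $Z$, and $[S,r]_{1k}=-q_k(\lambda_1-\lambda_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal E=F^{ij}w_{ik}w_{jk}$. Since $\frac12\mathcal E-CT\le F^{ij}u_{ik}u_{jk}\le2\mathcal E+CT$, the chain rule and \eqref{once} give, for any constant unit vector $\xi$,
\begin{equation}\label{chain}
\LL|Du|^2\ge\mathcal E-CT,\qquad\LL\big(A_{\xi\xi}[u]\big)\le C(\mathcal E+T).
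\end{equation}

Consider a point of $\Omega$ at which the largest eigenvalue $\lambda_1$ of $w$ is at least $1$. Rotate coordinates so that $w$ and $F_r$ are diagonal there, with entries $\lambda_k$ and $f_k$. Then $|D^2u|\le C\lambda_1$, because $\tr w>0$, and $Du_1=\lambda_1e_1+O(1)$. Differentiating \eqref{eq} twice in $x_1$ and putting $Y=D_1w$, we get
\[
\LL u_{11}=-F_{rr}(Y,Y)+\lambda_1^2\Big(\sum_kf_kA_{kk}^{11}+B_{p_1p_1}\Big)+O(\lambda_1T).
\]
Here $B_{p_1p_1}\ge0$, $A^{11}_{kk}\ge0$ for $k>1$, and $f_1\lambda_1^2\le\mathcal E$. In view of \eqref{chain}, we can fix a positive constant $a\le C$ so that, at every such point, the function $v=w_{11}+a|Du|^2$ satisfies
\begin{equation}\label{Lv}
\LL v\ge-F_{rr}(Y,Y)+\mathcal E-CvT,\qquad \lambda_1\le v\le C\lambda_1 .
\end{equation}

Take any one of the barriers $\eta$ of Lemma \ref{barrier}, and maximize
\[
(w_{\xi\xi}+a|Du|^2)\,e^{-b\eta}
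\]
over $x\in\bar\Omega$ and $|\xi|=1$. The constant $b\ge1$ is chosen below, and until then $C$ is independent of $b$. It is enough to bound $\lambda_1$ at the maximum point. By Lemma \ref{normal} we may assume that this point is interior and that $\lambda_1\ge1$ there. In the coordinates above, $\log v-b\eta$ has a local maximum, so
\begin{equation}\label{max}
q:=\frac{Dv}v=bD\eta,\qquad \LL v\le v\sum_kf_kq_k^2-bvT .
\end{equation}

We apply Lemma \ref{rot} with this $q$. Both $Y_{1k}$ and $D_kv$ equal $u_{11k}+O(\lambda_1)$, so $Y_{1k}=vq_k+O(v)$. Since $|q|\le Cb$, we have $\theta_k\le Cb^2\lambda_1$ and
\[
\theta_k\ge2vq_k^2-Cv|q_k|+2\lambda_kq_k^2\ge vq_k^2-Cv-Cb^2|\lambda_k| .
\]
Consequently
\begin{align*}
-F_{rr}(Y,Y)&\ge v\sum_kf_kq_k^2-CvT-Cb^2\sum_kf_k|\lambda_k|\\
&\ge v\sum_kf_kq_k^2-CvT-\mathcal E-Cb^4T .
\end{align*}
Inserting this in \eqref{Lv} and comparing with \eqref{max}, we arrive at $bv\le Cv+Cb^4$. The choice $b=C+1$ bounds $v$ and proves the theorem.
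\end{proof}

\begin{remark}
When $\lambda_k<\lambda_1$, the best choice of $q_k$ in Lemma \ref{rot} recovers the corresponding term of the Andrews--Gerhardt formula. Leaving $q$ free avoids dividing by $\lambda_1-\lambda_k$. Second order expansions of rotations were used for boundary estimates in \cite{ITW}, following Krylov.
\end{remark}

\begin{remark}\label{W}
The proof also covers $u\in C^3(\bar\Omega)\cap W^{4,n}_{\rm loc}(\Omega)$, by an argument of Bony's type. Fourth derivatives enter only through $\LL v$, and the twice differentiated equation shows that $\LL v$ agrees almost everywhere with a continuous function. If the continuous representative of $\LL(\log v-b\eta)$ were positive at the maximum point, the strong maximum principle for $W^{2,n}$ functions \cite[Theorem 9.6]{GT} would make $\log v-b\eta$ constant nearby, which is absurd. So \eqref{max} remains valid.
\end{remark}

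\section{Gradient estimates and existence theorem}\label{S4}

We now assume the hypotheses of Theorem \ref{T2}. The gradient bound is obtained by Bernstein's method, as in \cite{JT1}. The H\"older estimate in case (iii) also follows an idea used there, which goes back to \cite{TW}. Since $B$ need not stay away from $a_0$ as $|p|\to\infty$, we first put F7 in a uniform form.

\begin{Lemma}\label{F7}
Let $a=F(I)$. There are $c,C>0$, depending only on $F$, such that $\xi\cdot F_r\xi\ge c(1+\tr F_r)$ whenever $r\in\Gamma$ and $\xi$ is a unit eigenvector of $r$ with eigenvalue less than $-C(a-F(r))^+$.
\end{Lemma}

\begin{proof}
By F7 we may assume $F(r)<a$. Choose $\mu>0$ so that $F(r_1)=a$ for $r_1=r+\mu I$. Then $\tr F_r(r_1)\ge c$. This follows from F7 if $r_1$ has a negative eigenvalue, and from \eqref{tan} with $\tilde r=2I$ if $r_1\ge0$. Hence $c\mu\le a-F(r)$, again by \eqref{tan}.

For large $C$, the eigenvalue belonging to $\xi$ therefore stays negative along the segment $r_1+t(\xi\otimes\xi-\delta_1I)$, $0\le t\le t_1:=2\mu/\delta_1$. By F7, $F$ increases along it at a rate at least $\delta_0$. The segment cannot leave $\Gamma$, because $\{F\ge a\}$ is closed. Thus
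\[
\delta_0t_1\le F(r+t_1\xi\otimes\xi-\mu I)-F(r)\le t_1\,\xi\cdot F_r(r)\xi-\mu\tr F_r(r),
\]
and we divide by $t_1$.
\end{proof}

\begin{Lemma}\label{grad}
If $u\in C^3(\bar\Omega)$ is an admissible solution of \eqref{eq}--\eqref{bc} with $|u|\le M$, where $M\ge1$, then $|Du|\le C$. Here $C$ depends only on $n,F,A,B,\Omega,\varphi$, $|\ul u|_{1;\Omega}$ and $M$.
\end{Lemma}

\begin{proof}
In all three cases $A\ge-\mu(1+|p|^2)I$ for some $\mu>0$. Since $\tr w>0$, it follows that $\Delta e^{n\mu u}\ge-C$. So $e^{n\mu u}\le U$, where $\Delta U=-C$ and $U=e^{n\mu\varphi}$ on $\partial\Omega$. Together with $u\ge\ul u$, this gives
\begin{equation}\label{lip}
|u(x)-u(y)|\le C|x-y|,\qquad x\in\partial\Omega,\ y\in\bar\Omega,
\end{equation}
and bounds $Du$ on $\partial\Omega$.

We maximize $|Du|e^{\phi(u-\tilde u)}$, where $\tilde u$ is smooth, $\phi'>0$, and $\tilde u=0$ in cases (i) and (ii). At an interior maximum, with $p=Du\ne0$ and $q=D(u-\tilde u)$,
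\begin{equation}\label{crit}
D^2u\,p=-mq,\qquad m:=\phi'|p|^2 .
\end{equation}
In case (ii) take $\phi'=2\mu$. Then $D^2u>A$ and \eqref{crit} give $|p|\le1$, which settles this case.

In the other cases, for large $|p|$,
\[
|A|\le\omega|p|^2,\qquad p\cdot D_xA\ge-\omega|p|^4I,\qquad p\cdot D_xB\ge-\omega|p|^4 .
\]
Here $\omega>0$ can be taken arbitrarily small in case (i), and is a fixed constant in case (iii). Suppose that $\phi'\ge8\omega$, and that $|p|$ is large in terms of $\omega$ and $|\tilde u|_{2;\Omega}$. The constants in the next two displayed estimates do not depend on $\omega$, $\phi$ or $\tilde u$.

By convexity $B\ge-C|p|$, so Lemma \ref{F7} applies to all eigenvalues of $w$ below $-m/2$. Let $\Pi$ be the projection onto the remaining eigenspaces. From \eqref{crit} we have $(w+mI)p=mD\tilde u-Ap$, whence $|\Pi p|\le2|D\tilde u|+|p|/4$. Therefore $|q-\Pi q|\ge|p|/2$, and
\[
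F^{ij}q_iq_j\ge c|p|^2T .
\]
Also $q\cdot D_pA\le C|p|^2I$ and $q\cdot D_pB\le C|p|^2$. So \eqref{once} and Cauchy's inequality give
\begin{align*}
0&\ge\LL\big(\log|Du|+\phi(u-\tilde u)\big)\\
&\ge(\phi''-2\phi'^2)F^{ij}q_iq_j+|p|^{-2}F^{ij}u_{ik}u_{jk}+\phi'F^{ij}u_{ij}-(\omega+C\phi')|p|^2T\\
&\ge(\phi''-2\phi'^2)F^{ij}q_iq_j-(\phi'^2+C\phi')|p|^2T .
\end{align*}
Hence $\phi''\le C_1(\phi'+\phi'^2)$, with $C_1$ independent of $\omega,\phi,\tilde u$. The lemma follows if we can arrange that, on the range of $u-\tilde u$,
\begin{equation}\label{phi}
\phi'\ge8\omega,\qquad\phi''>C_1(\phi'+\phi'^2).
\end{equation}

In case (i) take $\phi(z)=\epsilon e^{3C_1z}$, with $\epsilon$ so small that $\phi'\le1$ on $[-M,M]$, and then take $\omega$ small.

In case (iii) a quadratic $\phi$ satisfies \eqref{phi} on a small interval about $0$. We therefore need $\tilde u$ uniformly close to $u$, with $|\tilde u|_{2;\Omega}\le C$. Extension and mollification provide it, once we have shown that
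\begin{equation}\label{holder}
u(x)-u(y)\le\zeta(x):=2M\big(|x-y|/\rho\big)^\alpha,\qquad x\in\bar\Omega,\ y\in\Omega,
\end{equation}
for some fixed small $\alpha,\rho>0$. This inequality holds for $|x-y|\ge\rho$, and by \eqref{lip} it holds for $x\in\partial\Omega$ when $\rho$ is small. If it fails for some $y$, then $u-\zeta$ has an interior maximum at a point $x=y+le$ with $|e|=1$ and $0<l<\rho$. There
\[
w\le D^2\zeta+\mu(1+|D\zeta|^2)I=\alpha\zeta l^{-2}\big[(1+\vartheta)I-(2-\alpha)e\otimes e\big],
\]
where $0\le\vartheta\le\mu\big(2M\alpha+\rho^2/(2M\alpha)\big)$. So the matrix in brackets lies in $\Gamma_k$. If we choose first $\alpha$ and then $\rho$ small, it is as close as we please to $I-2e\otimes e$. But
\[
S_k(I-2e\otimes e)=\binom{n-1}k-\binom{n-1}{k-1}<0\quad\text{for }k>n/2 .
\]
This contradiction proves \eqref{holder}.
\end{proof}

Besides linear elliptic theory, the last step uses the global Evans--Krylov estimate \cite[Section 17.8]{GT}, \cite{Sa}, in the following form. Let $H(x,r)$ be concave and uniformly elliptic in $r$, and uniformly Lipschitz in $x$. Let $u\in C^2(\bar\Omega)$ solve $H(x,D^2u)=0$, with boundary and boundary values of class $C^3$. Then, for some $\alpha>0$, the norm $|u|_{2,\alpha;\Omega}$ is bounded in terms of these data and $|u|_{2;\Omega}$.

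\begin{proof}[Proof of Theorem \ref{T2}]
Every solution is a subsolution, so uniqueness follows from Lemma \ref{barrier}.

Write $\mathcal P[v]=\mathcal F[v]-B(\cdot,Dv)$, and let $v\in C^2(\bar\Omega)$ be any admissible subsolution. The linearization of $\mathcal P$ at $v$ is uniformly elliptic and has no term of order zero, so it is positive on $\chi=e^{Nx_1}$ for large $N$. Hence there is $\epsilon>0$ such that
\begin{equation}\label{pert}
\mathcal P[v+\tau\tilde\chi]>0\quad\text{for }0<\tau\le\epsilon,\ \ |\tilde\chi-\chi|_{2;\Omega}\le\epsilon .
\end{equation}
In particular $v+\tau\chi-\bar u$ has no interior maximum. Letting $\tau\to0$, we get
\begin{equation}\label{C0}
v\le\max_{\partial\Omega}v+\osc\bar u .
\end{equation}

Now apply \eqref{pert} to $v=\ul u$, choosing $\tilde\chi$ so that $u_0=\ul u+\epsilon\tilde\chi$ belongs to $C^\infty(\bar\Omega)$. For $0\le t\le2$ put $\ul u_t=u_0+(t-1)^+(\ul u-u_0)$, and consider the problems
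\[
\mathcal P[u]=(1-t)^+\mathcal P[u_0]\ \text{ in }\Omega,\qquad u=\ul u_t\ \text{ on }\partial\Omega .
\]
The function $u_0$ solves the problem for $t=0$, and $t=2$ is \eqref{eq}--\eqref{bc}. The right hand side is a nonnegative $C^2$ function of $x$, the boundary values are $C^4$, and $\ul u_t$ is an admissible subsolution. Thus the hypotheses of Theorem \ref{T1} and Lemma \ref{grad} hold uniformly in $t$.

By linear regularity theory, an admissible solution in $C^{2,\alpha}(\bar\Omega)$ lies in $C^{3,\alpha}(\bar\Omega)\cap W^{4,n}_{\rm loc}(\Omega)$. It is bounded below by $\ul u_t$ and above by \eqref{C0}. Lemma \ref{grad}, Theorem \ref{T1} and Remark \ref{W} then bound it in $C^2(\bar\Omega)$. By F3, $w$ stays in a fixed compact subset of $\Gamma$. Replace $F$ by the infimum of its tangent planes over that subset, and regard $A[u]$ and $B[u]$ as Lipschitz functions of $x$. The Evans--Krylov and Schauder estimates now give uniform $C^{3,\alpha}(\bar\Omega)$ bounds, so the set of $t$ for which the problem is solvable is closed. It is open by the implicit function theorem, since $\LL$ has no term of order zero. Hence it contains $t=2$.
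\end{proof}

\begin{thebibliography}{99}

\bibitem{An} B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations 2 (1994), 151--171.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{Ge} C. Gerhardt, \emph{Closed Weingarten hypersurfaces in Riemannian manifolds}, J. Differential Geom. 43 (1996), 612--641.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{G94} B. Guan, \emph{The Dirichlet problem for a class of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 19 (1994), 399--416.

\bibitem{G14} B. Guan, \emph{The Dirichlet problem for fully nonlinear elliptic equations on Riemannian manifolds}, arXiv:1403.2133.

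\bibitem{GJ} B. Guan and H. Jiao, \emph{The Dirichlet problem for Hessian type elliptic equations on Riemannian manifolds}, Discrete Contin. Dyn. Syst. 36 (2016), 701--714.

\bibitem{ITW} N. Ivochkina, N. S. Trudinger and X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations 29 (2004), 219--235.

\bibitem{JT1} F. Jiang and N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations I}, Bull. Math. Sci. 8 (2018), 353--411.

\bibitem{JT2} F. Jiang and N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations II}, Nonlinear Anal. 154 (2017), 148--173.

\bibitem{JT} F. Jiang and N. S. Trudinger, \emph{On the Dirichlet problem for general augmented Hessian equations}, arXiv:1903.12410.

\bibitem{JTY1} F. Jiang, N. S. Trudinger and X.-P. Yang, \emph{On the Dirichlet problem for Monge--Amp\`ere type equations}, Calc. Var. Partial Differential Equations 49 (2014), 1223--1236.

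\bibitem{JTY2} F. Jiang, N. S. Trudinger and X.-P. Yang, \emph{On the Dirichlet problem for a class of augmented Hessian equations}, J. Differential Equations 258 (2015), 1548--1576.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{PR} V. Pidaparthy and Y. A. Rubinstein, \emph{Regularity via subequations}, arXiv:2611.14253.

\bibitem{Sa} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989), 597--612.

\bibitem{Tr} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995), 151--164.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures I}, Topol. Methods Nonlinear Anal. 10 (1997), 225--239.

\bibitem{U} J. Urbas, \emph{Hessian equations on compact Riemannian manifolds}, in: Nonlinear Problems in Mathematical Physics and Related Topics II, Kluwer/Plenum, New York, 2002, 367--377.

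\bibitem{Y} R. Yuan, \emph{On a continuity method for Dirichlet problem of Hessian equations}, arXiv:2606.12193.

\end{thebibliography}

\end{document}
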